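\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\allowdisplaybreaks

\def\mv{{\bm v}}
\def\mx{{\bm x}}
\def\mk{{\bm k}}
\def\mpar{{\bm \partial}}
\def\E{{\cal E}}
\def\D{{\cal D}}
\def\N{{\cal N}}
\def\pp{{\psi^{+\prime}}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\tr{\mathrm{tr}\,}

\begin{document}

\title{Superfluid Phase Transition in a Turbulent Fluid:\\ Exact Stability Exponents and the Role of Energy Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Model F of critical dynamics advected by a stochastic Navier-Stokes velocity field is considered. One-loop renormalization group studies found that its Kolmogorov regime is governed by a stable fixed point without critical interactions, and left open whether this survives in higher orders. The problem is treated here to all orders of the double $(\epsilon,\delta)$ expansion, where $d=4-\epsilon$ is the space dimension and $\delta$ is the exponent of the stirring force. All ten stability exponents of the turbulent fixed point are expressed through $\epsilon$, $\delta$ and two exponents of ordinary passive scalar turbulence. It is then shown that a coupling of the order parameter to the local energy dissipation, allowed by every symmetry of the model, has the exact exponent $2-2\delta/3$. At the Kolmogorov value $\delta=4$ it equals $-2/3$, so the turbulent fixed point is unstable. When viscous heating is included, the point is unstable for all $\delta>0$. In the thermal equilibrium regime, the negative one-loop exponent of the dynamic scaling fixed point is identified exactly and is positive in three dimensions.
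\end{abstract}

\maketitle

\section{Introduction}

Close to a continuous phase transition a system relaxes slowly and becomes sensitive to weak disturbances. In a fluid, one such disturbance is its own motion. Developed turbulence is a particularly interesting case, because it is scale invariant \cite{Frisch} and can compete with critical fluctuations over a wide range of lengths. The renormalization group (RG) decides this competition through the infrared (IR) stability of fixed points \cite{Vasiliev}.

The dynamics of the $\lambda$ transition in $^4$He is traditionally described by model F, or by its symmetric version, model E \cite{HHS,HH77,DDP}. It is still under study even for a fluid at rest \cite{Ivanova,Chatto}. Velocity fluctuations generated by the stochastic Navier-Stokes equation were added to model E in \cite{Danco13}. Dan\v{c}o, Hnati\v{c}, Komarova, Lu\v{c}ivjansk\'y and Nalimov \cite{Danco16} did the same for model F. The resulting model F$_h$ has ten charges and two expansion parameters: $\epsilon=4-d$ and the exponent $\delta$ of the random force.

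From 48 one-loop graphs and a numerical analysis, these authors found an IR stable fixed point in the Kolmogorov regime $\epsilon=1$, $\delta=4$. All critical interactions vanish at this point, and we call it the turbulent fixed point. In the thermal equilibrium regime $\epsilon=1$, $\delta=-1$ they found no stable point. They noted that higher orders might change both conclusions. The later studies known to us, on the dynamic exponent \cite{DancoZ} and on compressible flow \cite{Danco20}, are also restricted to one loop.

The closest results for simpler models are those of Antonov, Kapustin and Malyshev \cite{AKM} on model A and directed percolation; see also \cite{AHH}. Their passive scalar fixed point has exactly known critical dimensions and is stable for $\delta>\max(0,3\epsilon/2)$. They too concluded that it governs the case $\delta=4$. In all these works, stability is tested against the couplings of the model that is logarithmic at $\epsilon=\delta=0$.

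We obtain three results, each valid to all orders of perturbation theory. First, we determine the spectrum of the stability matrix of the turbulent fixed point in terms of the ordinary passive scalar problem. No further graph of model F$_h$ is needed for it. Second, we show that this fixed point is nevertheless \emph{unstable} in the Kolmogorov regime. The cause is the fluctuating energy dissipation rate, which acts as a random critical temperature with long-range correlations. Third, we remove the negative one-loop exponent of the dynamic scaling fixed point in the equilibrium regime.

The second result combines two known ideas. One is the Harris criterion and its extensions to correlated disorder \cite{Harris,WH,VD}. The other is the exact dimension of the dissipation operator, found by Adzhemyan, Vasil'ev and Pis'mak \cite{AVP,Book}. The Harris criterion cannot simply be quoted, since the field that produces the disorder also advects the order parameter. We prove that this interaction leaves the exponent unchanged.

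The plan of the paper is the following. Section~\ref{Sec:back} describes the fields and their couplings to dissipation, and Section~\ref{Sec:action} gives the action. Exact relations for the renormalization constants are derived in Section~\ref{Sec:RG} and applied to the fixed points in Section~\ref{Sec:fixed}. Section~\ref{Sec:concl} collects the conclusions and their limitations. Two supporting calculations are given in the Appendix.

\section{Physical background of model F in a stirred fluid}
\label{Sec:back}

Model F contains the complex order parameter $\psi$, its conjugate $\psi^+$, and a conserved field $m$. The latter is a combination of energy and mass densities, essentially the entropy per unit mass \cite{HH77}. We refer to these fields as scalars. They are carried by an incompressible velocity field $\mv$, on which they do not act back.

A viscous flow dissipates energy at the local rate
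\begin{equation}
\E=2\nu_0s_{ij}s_{ij},\qquad s_{ij}=(\partial_iv_j+\partial_jv_i)/2,
\end{equation}
where $\nu_0$ is the viscosity. We write $W=\langle\E\rangle$ for its mean. This field reaches the scalars in two ways.

Strain suppresses fluctuations of the order parameter and thereby shifts the critical temperature. This is known for uniform shear \cite{OK}, and an apparent shift has been observed in a stirred binary mixture \cite{Pine}. A fluctuating $\E$ then gives a fluctuating shift, that is, a term $\E\psi$ in the equation for $\psi$. This term respects the phase symmetry, Galilean invariance and the conservation of $m$. In Section~\ref{Sec:turb} we estimate the amplitude with which model F$_h$ itself generates it.

The dissipated energy also heats the fluid \cite{LL,Bos}, which gives a source $\E$ in the equation for $m$. This term breaks the conservation of $m$. It is not generated by model F$_h$, but it is present in a real fluid.

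\section{The action and dynamics of the stirred model}
\label{Sec:action}

With $\nabla_t=\partial_t+\mv\cdot\mpar$, the Martin-Siggia-Rose action \cite{MSR} of model F$_h$ can be written as
\begin{align}
S&=2\lambda_0\pp\psi'-\lambda_0u_0m'\partial^2m'+\tfrac12\mv'D_v\mv'\nonumber\\
&+\big\{\pp\big[-\nabla_t+\lambda_0(1+ib_0)\partial^2-\lambda_0\tau_0\nonumber\\
&\qquad-\lambda_0G_{01}\psi^+\psi+\lambda_0G_{02}m\big]\psi+\mbox{c.c.}\big\}\nonumber\\
&+m'\big[-\nabla_t+\lambda_0u_0\partial^2\big]m\nonumber\\
&+\lambda_0m'\mpar\cdot\big[G_{03}\psi^+\mpar\psi+\mbox{c.c.}\big]\nonumber\\
&+\mv'\cdot\big[-\nabla_t+\nu_0\partial^2\big]\mv .
\label{S}
\end{align}
Primes mark response fields, $\mv$ and $\mv'$ are transverse, and integration over space and time is understood. The force correlator is white in time and equals $D_v=g_{04}\nu_0^3k^{\epsilon-\delta}$, with an IR cutoff at the outer scale. The real part of the complex parameter $\tau_0$ is the distance from criticality. Its imaginary part represents a constant field conjugate to $m$. The subscript $0$ marks bare parameters.

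We have grouped six real charges of \cite{Danco16} into three complex ones,
\begin{gather}
G_1=(1+ib)g_1/3-ig_7,\nonumber\\
G_2=(1+ib)g_2-ig_3,\qquad G_3=-ug_6+ig_5 .
\end{gather}
The other four charges are $g_4$, $b$, $u$ and $u_1=\nu/\lambda$. For $u_1\neq0$ the last three can be traded for the diffusivities in units of the viscosity,
\begin{equation}
\kappa_\psi=(1+ib)/u_1,\qquad \kappa_m=u/u_1 .
\end{equation}

The two couplings of Section~\ref{Sec:back} add to the action
\begin{equation}
S_\E=(\E-W)\big[q_0m'-(a_0\pp\psi+\mbox{c.c.})\big],
\label{SE}
\end{equation}
with complex $a_0$ and real $q_0$. Subtracting $W$ amounts to a shift of $\tau_0$ and a uniform cooling, and we do not display it below. The canonical dimensions are listed in Table~\ref{tab:dim}. At $\epsilon=\delta=0$ the coupling $a_0$ is irrelevant and $q_0$ is marginal.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
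\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$F$&$\psi$&$\psi'$&$m,m'$&$\mv$&$\mv'$&$\E$\\ \hline
$d^k_F$&$\frac d2-1$&$\frac d2+1$&$\frac d2$&$-1$&$d+1$&$-2$\\
$d^\omega_F$&$0$&$0$&$0$&$1$&$-1$&$3$\\
$d_F$&$\frac d2-1$&$\frac d2+1$&$\frac d2$&$1$&$d-1$&$4$\\ \hline\hline
$F$&$\lambda_0,\nu_0$&$G_{01}$&$G_{02},G_{03}$&$g_{04}$&$a_0$&$q_0$\\ \hline
$d^k_F$&$-2$&$\epsilon$&$\epsilon/2$&$\delta$&$2$&$\frac d2+2$\\
$d^\omega_F$&$1$&$0$&$0$&$0$&$-2$&$-2$\\
$d_F$&$0$&$\epsilon$&$\epsilon/2$&$\delta$&$-2$&$-\epsilon/2$\\ \hline
\end{tabular}
\caption{Momentum, frequency and total canonical dimensions, $d_F=d_F^k+2d_F^\omega$.}
\label{tab:dim}
\end{table}

\section{Renormalization and exact relations for the renormalization constants}
\label{Sec:RG}

The model (\ref{S}) is multiplicatively renormalizable \cite{Danco16}. The fields are rescaled as $\varphi\to Z_\varphi\varphi$, with $Z_v=Z_{v'}=1$ and $Z_mZ_{m'}=1$. Further, $\lambda_0=\lambda Z_\lambda$, $\nu_0=\nu Z_\nu$ and $g_{04}=g_4\mu^\delta Z_\nu^{-3}$, where $\mu$ is the renormalization scale.

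Let $\D$ denote $\mu\partial_\mu$ at fixed bare parameters. We define $\gamma_F=\D\ln Z_F$, and $\beta_e=\D e$ for a charge $e$. Then
\begin{equation}
\beta_{g_4}=g_4(-\delta+3\gamma_\nu),\qquad \beta_{u_1}=u_1(\gamma_\lambda-\gamma_\nu),
\label{bg}
\end{equation}
where $\gamma_\nu$ depends on no charge other than $g_4$. The relations derived below fix the finite renormalizations of some charges. This choice does not affect stability exponents.

We use two standard properties \cite{Vasiliev,AKM} of one-particle irreducible (1PI) graphs.

(i) \emph{Constant fields are not advected.} Since $\mpar\cdot\mv=0$, the advection vertex $\int\varphi'\,\mv\cdot\mpar\varphi$ vanishes if either $\varphi$ or $\varphi'$ is constant. An external scalar leg attached to this vertex therefore supplies its momentum as an overall factor. The same holds for $m'$ at the vertex $G_3$.

(ii) \emph{Retardation.} Every vertex of (\ref{S}) has one primed field, and primed fields are not contracted with each other. Start at a contracted primed field and follow the response lines. Time increases at each step, so the path cannot close. It must end at a vertex that has no contracted primed field.

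\subsection{The linear theory}

Put $G_1=G_2=G_3=0$. This manifold is RG invariant, since the scalars obey linear equations on it. By (i), every loop graph with two external scalar legs carries two external momenta. Power counting then leaves only the scalar counterterms $\pp\partial^2\psi$, its conjugate, $m'\partial^2m$ and $m'\partial^2m'$. The absence of the others gives
\begin{equation}
Z_\psi=Z_{\pp}^{-1}=Z_\lambda^{1/2},\qquad \lambda_0\tau_0=\lambda\tau .
\label{Zpsi}
\end{equation}

For a given velocity field, the equal-time covariance $C_m$ of the bare field $m$ obeys
\begin{equation*}
\partial_tC_m=LC_m+C_mL^\dagger-2\lambda_0u_0\partial^2,
\end{equation*}
where $L=-\mv\cdot\mpar+\lambda_0u_0\partial^2$. Because $L+L^\dagger=2\lambda_0u_0\partial^2$, the stationary solution is the unit operator. The bare correlator is thus finite, and
\begin{equation}
Z_m=Z_{m'}=1 .
\label{Zm}
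\end{equation}

Now consider an ordinary passive scalar with diffusivity $\kappa_0\nu_0$ \cite{AVH}. Its 1PI response function $\Gamma_2$ is made finite by a substitution $\kappa_0=\kappa_0(g_4,\kappa)$. Denote the corresponding beta function by $B(g_4,\kappa)$.

The response functions of $m$ and $\psi$ consist of the same graphs as $\Gamma_2$, with $\kappa=\kappa_m$ and $\kappa=\kappa_\psi$. The parameter $\kappa$ enters only through the propagators $\theta(t)\exp(-\kappa\nu k^2t)$, and its complex conjugate never appears. The graphs and their divergent parts are therefore holomorphic for $\re\kappa>0$. Hence
\begin{equation}
\beta_{\kappa_m}=B(g_4,\kappa_m),\qquad \beta_{\kappa_\psi}=B(g_4,\kappa_\psi),
\label{B}
\end{equation}
with one holomorphic function $B$, real on the real axis.

\subsection{First order in the critical interactions}

Consider graphs with one vertex $G_i$ and any number of advection and Navier-Stokes vertices. The functions $\langle\pp\psi^+\psi\psi\rangle$ and $\langle\pp m\psi\rangle$ are logarithmic. By (i), a graph for either of them has no superficial divergence unless all external legs are attached to the vertex $G_i$. Only the tree graphs have this property. (For $\langle\pp m\psi\rangle$ the vertex must be $G_2$, the only one that contains $m$.) So neither function needs a counterterm linear in the $G_i$. With (\ref{Zpsi}) and (\ref{Zm}) this gives $G_{01}=\mu^\epsilon G_1Z_\lambda^{-2}$ and $G_{02}=\mu^{\epsilon/2}G_2Z_\lambda^{-1}$. To first order in the $G_i$, and to all orders in $g_4$,
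\begin{equation}
\beta_{G_1}=(2\gamma_\lambda-\epsilon)G_1,\qquad
\beta_{G_2}=(\gamma_\lambda-\epsilon/2)G_2 .
\label{b12}
\end{equation}

The function $\langle m'\psi^+\psi\rangle$ does diverge. The vertices $G_1$ and $G_2$ do not contribute to it at first order, because by (ii) they would require an external leg $\pp$ or $\psi'$. Its counterterm has the form of the $G_3$ term in (\ref{S}), so it can be read off at constant $\psi^+$. By (i), this leg must then be attached directly to the vertex $G_3$, which becomes $\lambda_0G_{03}\psi^+\,m'\partial^2\psi$.

What remains of the graph is a single chain of response lines from $\psi$ to $m'$, dressed by the velocity, with one insertion of $\partial^2$. Take $\kappa_\psi=\kappa_m=\kappa$. The lines on both sides of the insertion then coincide, and the sum over its positions is the derivative of $\Gamma_2$ with respect to the bare diffusivity. Including the field factor $Z_{m'}Z_\psi^2=Z_\lambda$, the renormalized function equals
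\begin{equation*}
Z_\lambda\frac{\lambda_0G_{03}}{\nu_0}\frac{\partial\Gamma_2}{\partial\kappa_0}
=\frac{\lambda}{\nu}\,\frac{Z_\lambda^2G_{03}}{Z_\nu\,\partial_\kappa\kappa_0}\,\frac{\partial\Gamma_2}{\partial\kappa}.
\end{equation*}
The last factor is finite, since $\Gamma_2$ is finite for every $\kappa$. Therefore
\begin{equation}
G_{03}=\mu^{\epsilon/2}G_3\,Z_\nu Z_\lambda^{-2}\,\partial_\kappa\kappa_0 .
\end{equation}
Differentiating $(\beta_{g_4}\partial_{g_4}+B\partial_\kappa)\kappa_0=0$ with respect to $\kappa$ gives $\D\ln\partial_\kappa\kappa_0=-\partial_\kappa B$. We arrive at
\begin{equation}
\beta_{G_3}=(2\gamma_\lambda-\gamma_\nu+\partial_\kappa B-\epsilon/2)\,G_3 .
\label{b3}
\end{equation}

\subsection{Shift identities}

The next two identities hold for arbitrary values of the charges. They are familiar in equilibrium \cite{HHS,DDP}, but they do not require detailed balance.

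The renormalization of $\tau$ is a real-linear map, $\tau_0={\cal Z}\tau$. The substitution $\psi\to e^{-i\theta t}\psi$, $\pp\to e^{i\theta t}\pp$, together with its conjugate, is compensated by $\lambda_0\tau_0\to\lambda_0\tau_0+i\theta$. A finite shift of $\lambda_0\im\tau_0$ thus only shifts frequencies and produces no divergence. Consequently
\begin{equation*}
\re\tau_0=Z_\tau\re\tau,\qquad \im\tau_0=Z_\lambda^{-1}\im\tau+Z'\re\tau ,
\end{equation*}
with some real constants $Z_\tau$ and $Z'$.

The action is also invariant under $m\to m+c$, $\tau_0\to\tau_0+G_{02}c$. The function $\langle\pp m\psi\rangle$ at constant $m$ is therefore a derivative of $\langle\pp\psi\rangle$ with respect to $\tau_0$. It is finite if $Z_mG_{02}=\mu^{\epsilon/2}{\cal Z}G_2$. Since $\re G_2=g_2$, and $\im G_2=-g_3$ when $g_2=0$, we obtain
\begin{align}
\beta_{g_2}&=g_2(\gamma_m-\gamma_\tau-\epsilon/2),\label{bg2}\\
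\beta_{g_3}\big|_{g_2=0}&=g_3(\gamma_m+\gamma_\lambda-\epsilon/2).\label{bg3}
\end{align}

\subsection{Operators containing the dissipation rate}

We first recall why $\int\E$ is finite \cite{AVP,Book}. The substitution $\mv'\to\mv'+\theta\mv$ with infinitesimal constant $\theta$ has unit Jacobian. Since $\int\mv\cdot\nabla_t\mv=0$, it changes the action by $\theta\int(\mv D_v\mv'-\E)$. Set all external primed fields to zero. By (ii), the insertion $\mv D_v\mv'$ then contributes only a constant, the mean power input. The 1PI functional with one insertion of $\int\E$ is therefore
\begin{equation}
\Gamma_\E[\mv]=-\int\mv\cdot\frac{\delta\Gamma}{\delta\mv'}\bigg|_{\mv'=0}+\mbox{const},
\label{ward}
\end{equation}
where $\Gamma$ is the 1PI functional of the Navier-Stokes theory. The right side is finite. Thus $\int\E$ has no anomalous dimension, and at the fixed point $\gamma_\nu^*=\delta/3$ its density has the critical dimension
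\begin{equation}
\Delta_\E=-2+3(2-\delta/3)=4-\delta .
\label{DE}
\end{equation}

We turn to $O_a=\int\E\,\pp\psi$ in the linear theory. Let $V$ be the space of integrated local operators, of canonical dimension $8$ at $d=4$, that contain exactly two scalar fields: $\pp$, and either $\psi$ or $\psi'$. Then $O_a\in V$.

This space is closed under renormalization. In the linear theory the scalar lines form chains, and by (ii) the chains are open. The chain through the insertion ends on an external $\pp$ and on an external $\psi$ or $\psi'$, which have total dimension at least $4$. Any further chain has a primed end by (ii), and carries two external momenta by (i). It would add at least $6$ to the dimension of the counterterm, which cannot exceed $8$.

Call a configuration of external fields uniform if $\pp$ and $\psi$ are constant and $\psi'=\mv'=0$, while $\mv$ is arbitrary. Let $\N\subset V$ consist of the operators that vanish on uniform configurations. An example is $\int s_{ij}\,\partial_i\pp\partial_j\psi$. Clearly $O_a\notin\N$.

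Evaluate a 1PI graph with an insertion from $V$ on a uniform configuration. By (i), both scalar legs are attached directly to the insertion. By (ii), the insertion can have no further primed field. It therefore enters only through its value on uniform configurations. This has two consequences.

\begin{enumerate}
\item An insertion from $\N$ gives zero. Its counterterms vanish on uniform configurations, so $\N$ is closed under renormalization.
\item The insertion $O_a$ gives $\pp\psi\,\Gamma_\E[\mv]$, which is finite by (\ref{ward}). Suppose that the counterterms of $O_a$ up to some order lie in $\N$. By the first statement they do not alter this expression, so the counterterm of the next order also lies in $\N$.
\end{enumerate}

By induction, $O_a$ is finite modulo $\N$. The mixing matrix on the invariant space spanned by $O_a$ and $\N$ is block triangular, and the coefficient of $O_a$ obeys a closed RG equation. Since $Z_{\pp}Z_\psi=1$, this coefficient is $a_0$ itself. By Table~\ref{tab:dim} the dimensionless charge is $a=a_0\nu^2\mu^2$. Using $\D\nu=-\gamma_\nu\nu$, we find to first order in $a$
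\begin{equation}
\beta_a=(2-2\gamma_\nu)\,a .
\label{ba}
\end{equation}

This direction is not redundant, that is, it cannot be removed by a local Galilean covariant change of variables. The equations of motion of the scalars vanish on uniform configurations at $\tau_0=0$. A shift of $\mv'$ can produce an element of $V$ only if it is $\pp\psi$ times a vector of dimension $1$. Galilean invariance excludes $\mv$, so this vector is a gradient acting on a scalar. All redundant operators in $V$ thus belong to $\N$.

The heating term $O_q=\int m'\E$ is treated in the same way, now for arbitrary $G_i$. Consider graphs whose only external primed leg is a constant $m'$. By (i), this leg is attached directly to the insertion. By (ii), the insertion can have no further primed field. Let $\N_q$ consist of the operators whose part linear in the primed fields vanishes when $m'$ is constant and the other primed fields are zero. It contains every term of (\ref{S}). An insertion from $\N_q$ gives zero in these graphs, and $O_q$ gives the finite expression $m'\Gamma_\E[\mv]$. As before, $\N_q$ is closed under renormalization and $O_q$ is finite modulo $\N_q$. The dimensionless charge is $q=q_0Z_{m'}\nu^2\mu^{\epsilon/2}$, and to first order in $q$
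\begin{equation}
\beta_q=(\epsilon/2-2\gamma_\nu-\gamma_m)\,q .
\label{bq}
\end{equation}

\section{Fixed points}
\label{Sec:fixed}

The stability exponents $\omega$ are the eigenvalues of the matrix $\Omega_{ik}=\partial\beta_i/\partial e_k$ at a fixed point. A perturbation behaves as $k^\omega$ at small wave numbers, so one negative exponent makes the point IR unstable.

\subsection{Turbulent regime}
\label{Sec:turb}

For $\delta>0$ the Navier-Stokes theory has a fixed point $g_4^*$ with $\gamma_\nu^*=\delta/3$. Let $\kappa_*$ be the positive root of $B(g_4^*,\kappa)=0$. It is simple at one loop (see the Appendix), so it persists to all orders. Define
\begin{equation}
\omega_v=\partial_{g_4}\beta_{g_4}\big|_*,\qquad \omega_\kappa=\partial_\kappa B\big|_* .
\end{equation}
These two exponents belong to ordinary passive scalar turbulence and are positive for small $\delta$.

By (\ref{B}), model F$_h$ has the fixed point $G_i=0$, $\kappa_\psi=\kappa_m=\kappa_*$. Thus $u_*=1$ and $b_*=0$ exactly. Equation (\ref{bg}) gives $\gamma_\lambda^*=\delta/3$. Together with (\ref{Zpsi}), this yields the dynamic exponent, the dimension of $\tau$ and the Fisher exponent:
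\begin{equation}
z=\Delta_\tau=2-\delta/3,\qquad \eta=2\gamma_\psi^*=\delta/3 .
\end{equation}

The matrix $\Omega$ is block triangular, because the manifold $G_i=0$ is invariant and $\beta_{g_4}$ depends on $g_4$ alone. By the Cauchy-Riemann equations, the block of $\re\kappa_\psi$ and $\im\kappa_\psi$ is $\omega_\kappa$ times the unit matrix. The charge $\kappa_m$ gives $\omega_\kappa$ a third time. The block of the $G_i$ follows from (\ref{b12}) and (\ref{b3}). The ten exponents are listed in the upper part of Table~\ref{tab:om}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Charge&Multiplicity&Exact $\omega$&$\epsilon=1$, $\delta=4$\\ \hline
$g_4$&1&$\omega_v$&$(4)$\\
$\kappa_\psi,\kappa_m$&3&$\omega_\kappa$&$(2.088)$\\
$G_1$&2&$2\delta/3-\epsilon$&$5/3$\\
$G_2$&2&$\delta/3-\epsilon/2$&$5/6$\\
$G_3$&2&$\omega_\kappa+\delta/3-\epsilon/2$&$(2.921)$\\ \hline
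$a$&2&$2-2\delta/3$&$-2/3$\\
$q$&1&$\epsilon/2-2\delta/3$&$-13/6$\\ \hline
\end{tabular}
\caption{Stability exponents of the turbulent fixed point. Numbers in parentheses use the one-loop $\omega_v$ and $\omega_\kappa$.}
\label{tab:om}
\end{table}

The five distinct values agree with the five numbers found numerically in \cite{Danco16}. Whenever the passive scalar regime itself is stable, the turbulent point is stable in the ten charges if and only if $\delta>3\epsilon/2$, the borderline case being marginal. No higher-order graph can move this boundary.

The lower part of the table changes the conclusion. From (\ref{ba}),
\begin{equation}
\omega_a=2-\frac{2\delta}{3}=\Delta_\E-\Delta_\tau ,
\label{oma}
\end{equation}
which has the form of a Harris criterion. This exponent is independent of $d$ and negative for $\delta>3$. Apart from marginal cases, a necessary condition for the stability of the turbulent point is therefore
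\begin{equation}
\max(0,3\epsilon/2)<\delta<3 .
\label{window}
\end{equation}
The Kolmogorov value lies outside this interval. \emph{At $\delta=4$ the turbulent fixed point has two unstable directions, $\re a$ and $\im a$, with the exact exponent $-2/3$.} The value $\delta=3$ is also the known threshold for sweeping effects \cite{Book}. The present instability is a different effect, since $O_a$ is Galilean invariant.

The meaning of (\ref{oma}) can be seen without the RG. Take the linear theory with $b_0=0$ and real $a_0$, $\tau_0$. Let $R(t)$ be the mean order parameter that evolves from $\psi=1$. The Feynman-Kac formula gives
\begin{equation*}
R(t)=e^{-\lambda_0\tau_0t}\Big\langle\exp\Big(-a_0\!\int_0^t\!\mathrm{d}s\,[\E({\bm X}_s,s)-W]\Big)\Big\rangle ,
\end{equation*}
where ${\bm X}_s$ is the path of an advected particle with diffusivity $\lambda_0$. By incompressibility, $\E({\bm X}_s,s)$ is a stationary process. If $C_L(t)$ is its covariance, the cumulant expansion yields
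\begin{equation}
t^2\,\partial_t^2\ln R=a_0^2\,t^2C_L(t)+O(a_0^3).
\label{FK}
\end{equation}
The left side vanishes at the turbulent fixed point and is unaffected by tuning $\tau_0$. The correction grows with time whenever $C_L$ decays more slowly than $t^{-2}$. For $C_L\propto t^{-2\Delta_\E/z}$ this is the condition $\omega_a<0$.

It remains to ask whether $a_0$ is actually nonzero. In analytic regularization this cannot be seen, because $a_0$ is proportional to a power of the ultraviolet length. We use a matching estimate instead. To first order in $G_{01}$, with $G_{02}=0$, averaging over the thermal noise replaces $\tau_0$ by $\tau_0+2G_{01}\langle\psi^+\psi\rangle$. In the Appendix we prove an identity which shows that stirring lowers $\langle\psi^+\psi\rangle$ by an amount $\Sigma>0$. For $d=3$ and large-scale forcing, Kolmogorov's first similarity hypothesis and dimensional analysis give $\Sigma=c\,(W/\nu_0^3)^{1/4}$, where $c$ depends on $\nu_0/\lambda_0$ and $b_0$. Matching the response to a slow variation of $W$ gives
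\begin{equation}
a_0=-2\lambda_0G_{01}\frac{\partial\Sigma}{\partial W}=-\frac{\lambda_0G_{01}\Sigma}{2W}\neq0 .
\label{a0}
\end{equation}
Under this hypothesis, the irrelevant coupling $G_1$ generates the relevant coupling $a$ at the dissipation scale. The exponent (\ref{oma}) does not depend on this estimate.

Viscous heating destabilizes the point already at small $\epsilon$ and $\delta$. Table~\ref{tab:om} gives the sum rule
\begin{equation}
\omega_q+\omega_{G_2}=-\delta/3 .
\label{sum}
\end{equation}
For every $\delta>0$, at least one of these two exponents is negative. The product $qG_2$, which measures the effect of heating on the order parameter, grows as $k^{-\delta/3}$.

This conclusion extends to every fixed point of model F$_h$ with $g_4^*\neq0$, $g_2^*=0$ and $0<u_1^*<\infty$. At such a point $\gamma_\lambda^*=\gamma_\nu^*=\delta/3$, so the brackets in (\ref{bg3}) and (\ref{bq}) add up to $-\delta/3$. If $g_3^*\neq0$, the first bracket vanishes and $\omega_q=-\delta/3$. If $g_3^*=0$, both brackets are stability exponents and one of them is negative.

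\subsection{Regime of thermal equilibrium}

We return to the ten charges of (\ref{S}). At fixed $g_4$ the velocity is proportional to $\nu=u_1\lambda$, so it decouples from the scalars at $u_1=0$. This plane contains the dynamic scaling point of model E, which has $g_2=g_6=g_7=b=0$, $g_3=g_5\neq0$ and finite $u$. In \cite{Danco16} it is called FP3 when $g_4^*=0$ and FP4 when $g_4^*\neq0$.

At this point the static distribution of $m$ is Gaussian and independent of $\psi$, so $\gamma_m^*=0$. The dimension of $\tau$ is that of the XY model, $\Delta_\tau=2+\gamma_\tau^*=d/(2-\alpha)$, where $\alpha$ is the specific heat exponent. Equation (\ref{bg3}) gives $\gamma_\lambda^*=\epsilon/2$.

By (\ref{bg}) and (\ref{bg2}), the rows of $\Omega$ that belong to $g_4$, $u_1$ and $g_2$ have only diagonal entries. These entries are exact eigenvalues. The first is $-\delta$ at FP3 and $\omega_v$ at FP4. The other two are
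\begin{equation}
\omega_{u_1}=\frac\epsilon2-\gamma_\nu^*,\qquad
\omega_{g_2}=\frac d2-\Delta_\tau=-\frac{d\,\alpha}{2(2-\alpha)} .
\label{omE}
\end{equation}
The second formula is well known for the equilibrium model F \cite{HHS,DDP}. Equation (\ref{bg2}) shows that the additional charges of model F$_h$ do not modify it.

At one loop $\Delta_\tau=2-2\epsilon/5$, so $\omega_{g_2}=-\epsilon/10$. This is the only negative exponent of FP3 reported in \cite{Danco16} for $\delta<0$. In three dimensions its true sign is positive. The measured value $\alpha=-0.0127$ \cite{Lipa} gives $\omega_{g_2}\approx0.009$, and the conformal bootstrap value $\Delta_\tau\approx1.4886$ \cite{Chester} gives $\omega_{g_2}\approx0.011$. The instability is an artifact of the one-loop approximation.

At FP3 we also have $\omega_{u_1}=\epsilon/2>0$. The list of exponents in \cite{Danco16} contains a zero and no $\epsilon/2$, but the one-loop function $\gamma_{u_1}$ given there agrees with our value. At FP4 we have $\omega_{u_1}=\epsilon/2-\delta/3$. This exponent changes sign exactly on the line $\delta=3\epsilon/2$, where the critical interactions become irrelevant at the turbulent point.

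\section{Summary and Conclusions}
\label{Sec:concl}

We have found the stability exponents of the turbulent fixed point of model F$_h$ to all orders. Within the ten charges of the model, the problem reduces to that of a passive scalar, and the boundary $\delta=3\epsilon/2$ is exact. These charges are not sufficient in the Kolmogorov regime. The coupling to the local dissipation rate has the exponent $2-2\delta/3$ and makes the point unstable for $\delta>3$. With viscous heating it is unstable for all $\delta>0$. The scaling with $z=2/3$ and $\eta=4/3$ can therefore describe at most an intermediate range of scales, unless further parameters are tuned.

The derivation of (\ref{oma}) used only the linear advection-diffusion equation. It applies equally to the passive scalar fixed points of model A and of directed percolation in \cite{AKM}. Equation (\ref{FK}) shows why the effect is absent in velocity ensembles that are white in time.

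Setting $\delta=4$ presupposes, as in \cite{Danco16,AKM}, that the Navier-Stokes fixed point can be continued to this value. A recent five-loop calculation at large $d$ suggests that the continuation may fail \cite{ADEK}. In that case the turbulent point of \cite{Danco16} is lost as well. The criterion $\Delta_\E<z$ can also be compared directly with experiment. Dissipation correlations decay roughly as $r^{-0.25}$ \cite{SK}, which corresponds to $\Delta_\E\approx0.12$, far below $z=2/3$. This indicates that intermittency does not remove the instability.

Several questions remain open. We have not determined where the RG flow goes after it leaves the turbulent point. The condition (\ref{window}) is necessary, and we have not excluded other operators that become relevant inside it. In the equilibrium regime, the seven remaining exponents of the dynamic scaling point are known only in low orders, and the choice between dynamic and weak scaling \cite{DDP} is not decided here.

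\section{Appendix}

\subsection{Suppression of fluctuations by stirring}

Consider the linear equation for $\psi$ with real $\tau_0>0$ in a periodic box of volume ${\cal V}$, and keep a finite number of Fourier modes. The velocity may be any stationary incompressible random field. Then
\begin{equation*}
\partial_t\psi=[A(t)-\lambda_0K]\psi+f,\qquad K=k^2+\tau_0 ,
\end{equation*}
where $\langle f(t)f^\dagger(t')\rangle=2\lambda_0\delta(t-t')$. The matrix $A$ is the projection of $-\mv\cdot\mpar+i\lambda_0b_0\partial^2$ and is anti-Hermitian. At fixed $\mv$, the covariance $C=\langle\psi\psi^\dagger\rangle_f$ obeys
\begin{equation}
\partial_tC=[A,C]-\lambda_0(KC+CK)+2\lambda_0 .
\label{C}
\end{equation}
Its stationary solution satisfies $0\le C\le1/\tau_0$, because the evolution operator has norm at most $e^{-\lambda_0\tau_0t}$.

Multiply (\ref{C}) by $C$ and take the trace. The commutator drops out, leaving
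\begin{equation*}
\partial_t\tr C^2=4\lambda_0(\tr C-\tr KC^2).
\end{equation*}
The average of the left side over $\mv$ vanishes, so $\langle\tr KC^2\rangle=\langle\tr C\rangle$. Put $X=C-K^{-1}$. Then $\tr XKX=\tr KC^2-2\tr C+\tr K^{-1}$, and hence
\begin{equation}
\Sigma\equiv\frac{\tr K^{-1}-\langle\tr C\rangle}{\cal V}=\frac{\langle\tr XKX\rangle}{\cal V}\ge0 .
\label{Sigma}
\end{equation}
Equality requires $C=K^{-1}$, and then (\ref{C}) gives $[A,K]=0$. Thus $\Sigma>0$ for any flow that couples modes with different $|\mk|$. This identity does not rely on perturbation theory.

Far above the dissipation wave numbers the flow is locally linear and slow, and (\ref{C}) gives $X\simeq-k_is_{ij}k_j/(\lambda_0k^6)$. The modes with $k>k_1$ then contribute
\begin{equation*}
\frac{W}{d(d+2)\nu_0\lambda_0^2}\int_{k>k_1}\frac{\mathrm{d}^dk}{(2\pi)^d}\,\frac1{k^6}
\end{equation*}
to the right side of (\ref{Sigma}). For $d=3$ this is finite and positive, and all other contributions are non-negative. At small $k$, the left side is bounded above by the convergent integral of $k^{-2}$, since $C\ge0$. So $\Sigma$ stays finite and positive when the cutoff is removed and $\tau_0\to0$, as used in (\ref{a0}).

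\subsection{Comparison with the one-loop functions}

At $G_i=0$, $u=1$, $b=0$ and $u_1=1/\kappa$, the one-loop results of \cite{Danco16} read
\begin{gather*}
\gamma_\nu=\frac{g_4}8,\qquad \gamma_\lambda=\frac{3g_4}{8\kappa(1+\kappa)},\\
\gamma_{g_5}=-\frac{3g_4(2+3\kappa)}{8\kappa(1+\kappa)^2}.
\end{gather*}
Hence
\begin{equation*}
B=\kappa(\gamma_\nu-\gamma_\lambda)=\frac{g_4}8\Big(\kappa-\frac3{1+\kappa}\Big).
\end{equation*}
Substitution shows that $2\gamma_\lambda-\gamma_\nu+\partial_\kappa B=-\gamma_{g_5}$ for all $\kappa$, as (\ref{b3}) requires. The full one-loop functions given there for $b=g_2=g_6=g_7=0$ also satisfy $\gamma_{g_3}=-\gamma_m-\gamma_\lambda$, in agreement with (\ref{bg3}).

The fixed point is $g_4^*=8\delta/3$, $\kappa_*=(\sqrt{13}-1)/2$, with
\begin{equation*}
\omega_v=\delta,\qquad \omega_\kappa=\frac{13-\sqrt{13}}{18}\,\delta .
\end{equation*}
These values give the numbers in parentheses in Table~\ref{tab:om}.

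\end{document}
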